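\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\Pos}{\mathsf{Poset}}
\newcommand{\Spaces}{\mathsf{Spaces}}
\newcommand{\Obj}{\mathsf{Obj}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\op}{\mathsf{op}}
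\newcommand{\rev}{\mathsf{rev}}
\newcommand{\rigid}{\mathsf{rigid}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\BO}{\mathsf{BO}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ot}{\otimes}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}

\begin{document}

\title[Symmetries from the monoid of dualities]{Symmetries of rigid braided categories\\ from the monoid of dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}


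\begin{abstract}
We give a short proof of a theorem of Ayala and Francis: the group $\Omega\sO(n)$ acts functorially on rigid $\cE_{n-1}$-monoidal $(g,d)$-categories, compatibly with an action of $\Omega\RP^{n-1}$ on their objects.
The original proof quotes an $\sO(2)$-action on rigid monoidal $(\infty,1)$-categories from work in preparation.
No such action is needed here.
We use the left-right symmetry of the monoid of dualities $x\ot y\to\uno$, and attach one cell to $\RP^{n-2}$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper gives a direct construction of the symmetries of \bit{rigid higher braided categories} found by Ayala and Francis in~\cite{AF}.
We keep their terminology.
An \bit{$(n-1)$-monoidal $(g,d)$-category} is an algebra for the operad $\cE_{n-1}$ in $(g,d)$-categories.\footnote{A $(g,0)$-category is a $g$-type. For $d\geq 1$, a $(g,d)$-category is an $(\infty,d)$-category whose hom-objects are $(g-1,d-1)$-categories.}
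It is \bit{rigid} if all of its objects have duals on both sides (Definition~\ref{d.rigid}).

\begin{example}
Take $g=d=1$.
For $n=2$, $n=3$, and $n\geq 4$, these are the rigid monoidal, braided, and symmetric monoidal categories of ordinary category theory.
\end{example}

Here is the result to be proved.
Its functorial form is given in Theorems~\ref{t.lifts} and~\ref{t.general}.

\begin{theorem}[\cite{AF}]
\label{t.main}
Fix $n\geq 2$ and $1\leq d\leq g\leq\infty$, with $d$ finite.
Every rigid $(n-1)$-monoidal $(g,d)$-category $\cR$ carries the following structure.
\begin{enumerate}
\item
An action of $\pi_{\leq g}\Omega\sO(n)$ by $(n-1)$-monoidal automorphisms.

\item
Actions of $\pi_{\leq g}\Omega\RP^{n-1}$ on the space $\Obj(\cR)$ and on the $(g,d-1)$-category $\Mor(\cR)$, through which the actions induced by~(1) factor.

\item
A $\pi_{\leq g}\Omega\Sph^{n-1}$-equivariant structure on the source and target maps $\Mor(\cR)\to\Obj(\cR)$, and an action of $\pi_{\leq g-1}\Omega^2\Sph^{n-1}$ on each $\underline{\Hom}_\cR(x,y)$.
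\end{enumerate}
This structure is functorial in $\cR$.
Moreover, for each unit vector $v\in\RR^{n-1}$, the projective line through $v$ and the base point, suitably oriented, is a loop in $\RP^{n-1}$ that acts on $\Obj(\cR)$ by taking duals for the tensor product in the direction $v$.
\end{theorem}

Write $G:=\sO(n-1)\times\sO(1)$, and write $\cX$ for the $\infty$-category of rigid $(n-1)$-monoidal $(\infty,1)$-categories.
The group $G$ acts on $\cX$, the first factor through the operad and the second by passage to opposite categories.
As in~\cite{AF}, Theorem~\ref{t.main} is a formal consequence of the following.

\begin{prop}
\label{p.ext}
The action map $G\times\cX\to\cX$ extends canonically to a $G$-equivariant functor
\[
\alpha\colon \sO(n)\times\cX\longrightarrow\cX~,
\]
where $G$ acts on the source by left multiplication on $\sO(n)$.
\end{prop}

We obtain Proposition~\ref{p.ext} from a statement about the group of order two, proved in~\S\ref{s.dual}.
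Let $\cR^{\rev}$ denote $\cR$ with its tensor product reversed, and $\cR^{\op}$ denote $\cR$ with its morphisms reversed.

\begin{theorem}
\label{t.dual}
On the $\infty$-category of rigid monoidal $(\infty,1)$-categories there is an endofunctor $D$ together with
\begin{enumerate}
\item
an $\sO(1)$-equivariant structure, for the action $\rev$ on its source and the action $\op$ on its target;

\item
a (non-equivariant) natural equivalence $D\simeq\id$.
\end{enumerate}
The objects of $D(\cR)$ are the dualities $e\colon x\ot y\to\uno$.
The structure~(1) exchanges $x$ and $y$, and the equivalence~(2) is the projection to $y$.
\end{theorem}

The deduction is brief.
Proposition~\ref{p.ext} asks for a trivialization of a certain family of $\infty$-categories over $\RP^{n-1}$.
Theorem~\ref{t.dual}(1) trivializes it over $\RP^{n-2}$, rotations trivialize it over the top cell, and Theorem~\ref{t.dual}(2) matches the two along the attaching map.

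\begin{remark}
The argument of~\cite{AF} starts from an action of $\sO(2)$ on the $\infty$-category of rigid monoidal $(\infty,1)$-categories, whose construction is deferred to~\cite{AF2}.
It then produces a null-homotopy by means of an $\RP^{n-2}$-indexed colimit of squares involving $\mathsf{BU}(1)$.
Both steps are absent here, and we use no result of~\cite{AF} or~\cite{AF2}.
We do take from~\cite{AF} the idea of applying Dunn additivity in a family over $\RP^{n-2}$, as well as the formal deductions of~\S\ref{s.proofs}.
We do not construct the $\sO(2)$-action, and we make no comparison with it.
\end{remark}

\begin{remark}
The other ingredients also have precedents.
\begin{enumerate}
\item
Lurie sketches an orthogonal group action on the space of rigid $\cE_{n-1}$-monoidal categories in~\cite[Example~4.4.14]{TFT}.
In an informal discussion following Lurie, Boyarchenko and Drinfeld~\cite[\S0.4]{BD} describe a local system of categories on a sphere, glued from two hemispheres by the duality functors.
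Our cell attachment is a projective version of that picture which retains the monoidal structure.

\item
The category $D(\cR)$ is a variant of the Chu construction~\cite{Barr}.
Heine, Lopez-Avila, and Spitzweck~\cite{HLS} use symmetric pairings to make duality a coherent involution in the symmetric monoidal case.
Torii~\cite[\S4]{Torii} uses pairings to compare left and right adjoints in an $(\infty,2)$-category.

\item
The lax stabilizer of~\S\ref{s.lax} is a case of Lurie's endomorphism $\infty$-category~\cite[\S4.7.1]{HA}.
We build it with the codiagonal of Artin and Mazur~\cite{AM}, so that its functoriality can be read off from a formula.

\item
For ordinary $2$-categories with adjoints, an $\mathsf{SO}(2)$-action is constructed in~\cite{Luders}, and an $\sO(2)$-action is described in~\cite{FMPS}.
The latter also notes that the two coordinate reflections act equivalently, since they are homotopic in $\sO(2)$.
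\end{enumerate}
\end{remark}

\subsection{The case of an ordinary monoidal category}

The following description is not used later, but it is the model for the proof.
Let $\cR$ be an ordinary rigid monoidal category.
A morphism $(x,y,e)\to(x',y',e')$ in $D(\cR)$ is a pair of morphisms $y\to y'$ and $x'\to x$ for which the two resulting maps $x'\ot y\to\uno$ agree.
The tensor product nests one duality inside the other:
\begin{equation}
\label{e.nest}
(x,y,e)\cdot(x',y',e')
~=~
\bigl(\,x'\ot x\,,~y\ot y'\,,~e'\circ(x'\ot e\ot y')\,\bigr)~.
\end{equation}
Projection to $y$ is an equivalence $D(\cR)\to\cR$, because duals exist and are unique.
Exchanging $x$ and $y$ is an isomorphism $D(\cR^{\rev})\cong D(\cR)^{\op}$.
This exchange involves no choice of duals, which is why it remains coherent for $(\infty,1)$-categories.

\begin{notation}
These conventions hold throughout.
\begin{itemize}
\item
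$\bDelta$ is the category of nonempty finite linearly ordered sets, and $\star$ is the join.
The group $\sO(1)$ acts on $\bDelta$ by $I\mapsto I^{\op}$.

\item
$\Cat$ and $\CAT$ are the $\infty$-categories of small and of large $(\infty,1)$-categories.
$\Map(P,\cC)$ is the maximal subgroupoid of $\Fun(P,\cC)$, and $\cC[p]:=\Map([p],\cC)$.

\item
$\BO(k)$ is the $\infty$-groupoid of $k$-dimensional real inner product spaces and isometries.
For $W\in\BO(k)$, and $\cC$ with finite products, $\Alg_W(\cC)$ is the $\infty$-category of algebras in $(\cC,\times)$ for the operad of little disks in $W$.
We put $\Alg_k:=\Alg_{\RR^k}$.

\item
$\Mod_H(\cC):=\Fun(\sB H,\cC)$ for a group $H$ in spaces.
\end{itemize}
\end{notation}

\section{Rigid categories and the action of $\sO(n-1)\times\sO(1)$}

\subsection{Monoids and dualities}

A \bit{monoid} in an $\infty$-category $\cC$ with finite products is a simplicial object $I\mapsto A_I$ for which the edges $\{i-1<i\}$ induce equivalences $A_{[p]}\simeq(A_{[1]})^{p}$, for all $p\geq0$.
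We also write $A$ for the underlying object $A_{[1]}$.
Monoids form an $\infty$-category $\Mon(\cC)$, on which $\sO(1)$ acts by $(A^{\rev})_I:=A_{I^{\op}}$.

Besides the generalities of $\infty$-category theory, we use three standard results.
\begin{itemize}
\item[{\bf (S)}]
{\it Segal objects.}
The functor $\cC\mapsto\cC[\bullet]$ identifies $\Cat$ with the complete Segal spaces~\cite{Rezk}.
The action $\op$ is the one induced by reversal on $\bDelta$.
There is a natural equivalence $\Alg_1(\cC)\simeq\Mon(\cC)$ \cite[\S\S2.4.2, 4.1.2]{HA}, under which the reflection of $\RR$ acts as $\rev$.\footnote{The operad $\cE_1$ is equivalent to the discrete operad of linear orders, on which the reflection acts by reversal. The equivalence is restriction along the functor of ordinary categories that sends $I\in\bDelta$ to its set of gaps, and this functor commutes with reversal.}

\item[{\bf (A)}]
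{\it Additivity.}
Products of embeddings induce an equivalence $\Alg_{U\oplus W}(\cC)\simeq\Alg_U(\Alg_W(\cC))$, natural in $U$, $W$, and $\cC$ (\cite{Dunn}; \cite[Theorem~5.1.2.2 and \S5.4.2]{HA}).

\item[{\bf (E)}]
{\it The end formula.}
For functors $x,x'\colon P\to\cC$ out of a poset, the space of natural transformations $x\to x'$ is naturally equivalent to $\lim_{a\leq b}\Hom_\cC(x_a,x'_b)$ \cite[Proposition~5.1]{GHN}.
The limit is over the intervals of $P$, ordered by inclusion.
The terms with $a=b$ record the components of a transformation.
\end{itemize}

\begin{definition}
\label{d.rigid}
A morphism $e\colon x\ot y\to\uno$ in a monoidal $(\infty,1)$-category is a \bit{duality} if some morphism $\uno\to y\ot x$ satisfies the two triangle identities with $e$ in the homotopy category.
The category is \bit{rigid} if every object is the $x$ of some duality and the $y$ of some duality.
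An object of $\Alg_W(\Cat)$, for $W\neq0$, is \bit{rigid} if its restriction along one isometric embedding $\RR\to W$ is rigid.
\end{definition}

Rigidity of monoidal categories is preserved by $\rev$, by $\op$, and by finite products.
The choice of $\RR\to W$ does not matter, because any two choices are connected by a path, up to sign.

\begin{observation}
\label{o.dual}
Let $\cR$ be a rigid monoidal $(\infty,1)$-category.
\begin{enumerate}
\item
The unit map $\uno\ot\uno\to\uno$ is a duality, and dualities are closed under the product~(\ref{e.nest}).
Monoidal functors preserve dualities.
A morphism $x\ot y\to\uno$ is a duality in $\cR$ if and only if it is one in $\cR^{\rev}$, with the roles of $x$ and $y$ exchanged.
These are classical facts about the homotopy category.

\item
By the triangle identities, a duality $x\ot y\to\uno$ exhibits $x$ as representing the presheaf $\Hom_\cR(-\ot y,\uno)$.
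The Yoneda lemma therefore gives a functor $(-)^\vee\colon\cR^{\op}\to\cR$ and a natural equivalence
\[
\Hom_\cR(x\ot y,\uno)~\simeq~\Hom_\cR(x,y^\vee)~,
\]
under which the dualities correspond to the equivalences.
We will not need a monoidal structure on $(-)^\vee$, nor its naturality in $\cR$.
\end{enumerate}
\end{observation}

\subsection{The action without coordinates}

Let $L\mapsto\Cat^L$ be the functor $\BO(1)\to\CAT$ that classifies the action $\op$, so that $\Cat^\RR=\Cat$.
For each $k\geq1$ we have a functor
\[
\BO(k)\times\BO(1)\longrightarrow\CAT~,\qquad
(W,L)\longmapsto\cX(W,L):=\Alg^{\rigid}_W(\Cat^L)~.
\]
For $k=n-1$ it classifies the action of $G$ on $\cX=\cX(\RR^{n-1},\RR)$.
We write $\gamma_\ast$ for the equivalence induced by a pair of isometries $\gamma$.

\begin{observation}
\label{o.dunn}
Rigidity can be tested in any one direction.
So (A) restricts to an equivalence
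\[
\cX(U\oplus W,L)~\simeq~\Alg_U\bigl(\cX(W,L)\bigr)~,
\]
natural in $U$, in $W\neq0$, and in $L$.
\end{observation}

\begin{observation}
\label{o.inv}
The forgetful functor $\cX\to\Cat$ is equivariant along the projection $G\to\sO(1)$, since $\Alg_W(\cC)\to\cC$ is natural in $W$ and $\cC$.
The functor $\ev_{[p]}\colon\Cat\to\Spaces$ is $\sO(1)$-invariant.
Indeed, $[p]$ is isomorphic to its reverse and has no nontrivial automorphism, so it is a homotopy fixed point of $\bDelta$ in a unique way.
\end{observation}

\section{Dualities over projective space}

\subsection{Lax stabilizers}
\label{s.lax}

We first supply the coherent associativity of the product~(\ref{e.nest}).
This has nothing to do with duals.

\begin{definition}
Let $A$ be a monoid in spaces.
A \bit{right action} of $A$ is a simplicial object $M$ of $\Cat$, with a map $M\to A$, such that
\[
M_I\longrightarrow M_{\{\min I\}}\times A_I
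\]
is an equivalence for each $I$.
The category acted upon is $\cM:=M_{[0]}$.
The action map $(m,a)\mapsto m\cdot a$ is $\cM\times A\simeq M_{[1]}\to M_{\{1\}}$.
Let $\Act$ be the $\infty$-category of triples $(A,M,m)$ with $m\in\cM$.
\end{definition}

\begin{lemma}
\label{l.lax}
There is a functor $E\colon\Act\to\Mon(\Spaces)$ with the following description.
The underlying space of $E(A,M,m)$ is that of pairs $(a\in A,~e\colon m\cdot a\to m)$.
The unit is $(1,\id_m)$, and the product is
\[
(a,e)\cdot(a',e')~=~\bigl(aa',~e'\circ(e\cdot a')\bigr)~.
\]
The projection $E(A,M,m)\to A$ is a natural map of monoids.
\end{lemma}

We call $E(A,M,m)$ the \bit{lax stabilizer} of $m$.

\begin{proof}
Consider the bisimplicial space $X(J,I):=\Map(J,M_I)$.
Since $A_I$ is a space and $J$ is weakly contractible, restriction to $\min I$ gives
\begin{equation}
\label{e.array}
X(J,I)~\simeq~\Map(J,\cM)\times A_I~.
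\end{equation}
So a point of $X(J,I)$ is an array with rows indexed by $J$ and columns indexed by $I$.
Each column is a chain of morphisms in $\cM$, and the next column is obtained from it by acting with an element of $A$.

Let $[p]\boxtimes[p]$ be the bisimplicial set represented by $([p],[p])$.
Let $S^p\subset[p]\boxtimes[p]$ consist of the pairs $(\sigma\colon J\to[p],\ \sigma'\colon I\to[p])$ with $\max\sigma\leq\min\sigma'$.
This is cosimplicial in $[p]$.
We obtain a simplicial space of upper triangular arrays,
\[
Y_p~:=~\Hom(S^p,X)~,\qquad\text{with}\quad Y_0=\Obj(\cM)~.
\]

We compute $Y_p$.
The object $S^p$ is the union of the representables $[0,i]\boxtimes[i,p]$ for $0\leq i\leq p$.
For $i\geq1$, the $i$th of these meets the union of the earlier ones in $[0,i-1]\boxtimes[i,p]$.
Pushouts along monomorphisms are homotopy pushouts.
So, on spaces of maps to $X$, forgetting the $i$th piece is a base change of the left vertical map in the square
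\[
\xymatrix{
X([0,i],[i,p])\ar[r]\ar[d] & X([i-1,i],\{i\})\ar[d]\\
X([0,i-1],[i,p])\ar[r] & X(\{i-1\},\{i\})~.
}
\]
This square is a pullback, by~(\ref{e.array}) and the Segal condition for $\cM$.
Its right vertical map is the source map $\Mor(\cM)\to\Obj(\cM)$.

Hence a point of $Y_p$ consists of its top row $(m_0,a_1,\dots,a_p)$ and, successively for $i=1,\dots,p$, a morphism out of the entry in position $(i-1,i)$.
Writing $m_i$ for the entry in position $(i,i)$, these are morphisms
\[
e_i\colon m_{i-1}\cdot a_i\longrightarrow m_i~.
\]
Restriction along $\{i-1<i\}\subset[p]$ retains exactly $(m_{i-1},a_i,e_i)$.
Therefore $Y$ is a Segal space.
Its degenerate edges are the triples $(m_0,1,\id)$.
The long edge of a point of $Y_2$ is read from the top row and the last column, and it is $\bigl(m_0,\,a_1a_2,\,e_2\circ(e_1\cdot a_2)\bigr)$.

Define $E_{[p]}$ to be the fiber of the vertex map $Y_p\to Y_0^{\,p+1}$ over $(m,\dots,m)$.
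This is a monoid with the stated description, and the formula is functorial in $(A,M,m)$.

Finally, consider the terminal action $M=A$.
For it, the computation above shows that restriction along $S^p\subset[p]\boxtimes[p]$ is an equivalence $A_{[p]}\to Y_p=E_{[p]}$, natural in $[p]$.
So for general $M$, the map $M\to A$ induces the required map of monoids $E\to A$.
\end{proof}

\subsection{The monoid of dualities}
\label{s.dual}

We now take the lax stabilizer of $\uno$ for the two-sided action of $\cR$ on itself, in diagrams of a suitable shape.

For $K\in\bDelta$, let $TK$ be the poset of intervals $[i,j]\subset K$, where $i\leq j$, ordered by reverse inclusion.
It is functorial in $K$, and it has natural monotone maps
\[
K^{\op}\xla{~\max~}TK\xra{~\min~}K~.
\]
Note that $T(K^{\op})=TK$, with these two maps exchanged.

\begin{proof}[Proof of Theorem~\ref{t.dual}]
Let $\cR\in\Mon(\Cat)$ be rigid.

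\smallskip
\noindent{\bf Construction.}
For $K,I\in\bDelta$, consider the following zigzag in the ordinary category $\Pos\times\bDelta$:
\begin{equation}
\label{e.zig}
(K^{\op},I^{\op})\xla{\max}(TK,I^{\op})\to(TK,I^{\op}\star I)\leftarrow(TK,I)\xra{\min}(K,I)~.
\end{equation}
Apply the contravariant functor $(P,J)\mapsto\Fun(P,\cR_J)$, and replace the two end terms by their maximal subgroupoids.
Let $M_I$ be the limit of the resulting zigzag.
It maps to the product of the two end terms,
\[
A_I~:=~\Map(K^{\op},\cR_{I^{\op}})\times\Map(K,\cR_I)~.
\]
As $I$ varies, $A$ is the monoid $\Map(K^{\op},\cR)^{\rev}\times\Map(K,\cR)$.

The middle edge of $I^{\op}\star I$ joins the two copies of $\min I$.
The Segal condition gives $\cR_{I^{\op}\star I}\simeq\cR_{I^{\op}}\times\cR\times\cR_I$, whose middle factor is the value on that edge.
It follows that $M$ is a right action of $A$ on $\cM=\Fun(TK,\cR)$, given by
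\[
\bigl(z\cdot(x,y)\bigr)_{[i,j]}~=~x_j\ot z_{[i,j]}\ot y_i~.
\]
Let $m\in\cM$ be the constant functor at $\uno$, and put $E(\cR,K):=E(A,M,m)$.
By Lemma~\ref{l.lax}, a point of this monoid is a triple
\[
x\colon K^{\op}\to\cR~,\qquad y\colon K\to\cR~,\qquad e=\bigl(e_{ij}\colon x_j\ot y_i\to\uno\bigr)_{[i,j]\in TK}~,
\]
where $e$ is a natural transformation.
On each $(x_k,y_k,e_{kk})$, the product is given by~(\ref{e.nest}).
Let
\[
D(\cR,K)~\subset~E(\cR,K)
\]
be the union of those components on which every $e_{kk}$ is a duality.
By Observation~\ref{o.dual}(1) this is a submonoid.
It is covariant in $\cR$ and contravariant in $K$.

\smallskip
\noindent{\bf Comparison with $\cR$.}
The second projection of $A$ gives a map of monoids
\begin{equation}
\label{e.proj}
D(\cR,K)\longrightarrow\Map(K,\cR)~,\qquad(x,y,e)\longmapsto y~,
\end{equation}
natural in $\cR$ and $K$.
We claim that it is an equivalence.
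Fix $y$.
By Observation~\ref{o.dual}(2) and (E), the space of all $e$ is, naturally in $x$,
\[
\lim_{i\leq j}\Hom_\cR(x_j\ot y_i,\uno)
~\simeq~
\lim_{i\leq j}\Hom_\cR(x_j,y_i^\vee)
~\simeq~
\Hom_{\Fun(K^{\op},\cR)}(x,y^\vee)~.
\]
The morphism $e_{kk}$ is a duality exactly when the component $x_k\to y_k^\vee$ is an equivalence.
So the fiber of~(\ref{e.proj}) over $y$ is the space of functors $x$ equipped with an equivalence $x\simeq y^\vee$.
This space is contractible, as claimed.

By (S), the assignment $\cR\mapsto\Map(-,\cR)$ embeds $\Mon(\Cat)$ fully faithfully in $\Fun(\bDelta^{\op},\Mon(\Spaces))$, and carries the action $\op$ to reversal of $K$.
By the claim, $D(\cR):=D(\cR,-)$ lies in the image of this embedding and is naturally equivalent to $\cR$.
This defines $D$ and proves~(2).

\smallskip
\noindent{\bf Symmetry.}
In~(\ref{e.zig}), replace $K$ by $K^{\op}$ and reverse the second coordinate of each term.
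The result is~(\ref{e.zig}) read from right to left.
The only identification needed is the unique isomorphism $(I^{\op}\star I)^{\op}\cong I^{\op}\star I$.
It exchanges the two copies of the set $I$, is natural in $I$, and squares to the identity.
Thus, writing $Z$ for the shape of the zigzag, (\ref{e.zig}) is an $\sO(1)$-equivariant functor
\[
\bDelta\times\bDelta\times Z\longrightarrow\Pos\times\bDelta~.
\]
On the source, $\sO(1)$ reverses $K$, fixes $I$, and reflects $Z$.
On the target, it reverses the second coordinate.
These are ordinary categories, so no further coherence is required.

By the definition of $\rev$, the functor $(\cR,P,J)\mapsto\Fun(P,\cR_J)$ is invariant under the diagonal action on $\cR$ and $J$.
So the diagram that defines $M_I$ is invariant under the diagonal action on $\cR$, $K$, and $Z$.
The map $M_I\to A_I$ is the restriction from the limit over the zigzag to the limit over its pair of ends, and the reflection preserves that pair.
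For $I=[0]$, the category $M_I$ is the middle term, which the reflection fixes, and $m$ is induced by the unique map $I^{\op}\star I\to[0]$.
Hence the functor
\[
(\cR,K)\longmapsto(A,M,m)\in\Act
\]
is invariant under the diagonal action $(\cR,K)\mapsto(\cR^{\rev},K^{\op})$.

By Lemma~\ref{l.lax}, the functor $E(\cR,K)$ is then invariant too.
On points, the symmetry exchanges $x$ and $y$ and retains $e$.
By Observation~\ref{o.dual}(1), it preserves the components that make up $D(\cR,K)$.
So $(\cR,K)\mapsto D(\cR,K)$ is invariant under the diagonal action.
Equivalently, $\cR\mapsto D(\cR,-)$ is equivariant from $\rev$ to $\op$.
This proves~(1).
\end{proof}

\subsection{Attaching the top cell}

Write $\RR^n=\RR^{n-1}\oplus\RR$, let $\nu$ be the last basis vector, and take $\ell_0:=\RR\nu$ as the base point of $\RP^{n-1}$.
The $\infty$-categories $\cX(\ell^\perp,\ell)$ form a family over $\RP^{n-1}$ whose fiber at $\ell_0$ is $\cX$.

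\begin{lemma}
\label{l.triv}
There is a canonical family of equivalences
\[
\tau_\ell\colon\cX\xra{~\simeq~}\cX(\ell^\perp,\ell)\qquad(\ell\in\RP^{n-1})
\]
with $\tau_{\ell_0}=\id$.
\end{lemma}

\begin{proof}
Without coordinates, Theorem~\ref{t.dual} is an equivalence $\cX(L,\RR)\simeq\cX(\RR,L)$, natural in $L\in\BO(1)$, together with an identification of its value at $L=\RR$ with the identity.
Equivalences preserve products, so we may apply $\Alg_U$.
By Observation~\ref{o.dunn} we obtain equivalences
\[
\delta_{U,L}\colon\cX(U\oplus L,\RR)\xra{~\simeq~}\cX(U\oplus\RR,L)~,
\]
natural in $(U,L)\in\BO(n-2)\times\BO(1)$, and an identification $\delta_{U,\RR}\simeq\id$, natural in $U$.

Let $H\subset\Sph^{n-1}$ be the closed hemisphere centered at $\nu$.
Then $\RP^{n-1}$ is the homotopy pushout of
\[
\RP^{n-2}\longleftarrow\Sph^{n-2}\longrightarrow H~.
\]
So it suffices to define $\tau$ over $\RP^{n-2}$ and over $H$, and to identify the two over $\Sph^{n-2}$.

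\smallskip
\noindent{\bf Over $\RP^{n-2}$.}
For a line $L\subset\RR^{n-1}$, let $U$ be its orthogonal complement in $\RR^{n-1}$.
Put
\[
\tau_L\colon~\cX=\cX(U\oplus L,\RR)\xra{~\delta_{U,L}~}\cX(U\oplus\RR,L)\simeq\cX(L^\perp,L)~,
\]
where the last equivalence is induced by the isometry $(w,t)\mapsto w-t\nu$.

\smallskip
\noindent{\bf Over $H$.}
For $u\in H$, let $r_u\in\mathsf{SO}(n)$ be the rotation that carries $\nu$ to $u$ and fixes every vector orthogonal to both.
It depends continuously on $u$, and $r_\nu=\id$.
It restricts to a pair of isometries $(\RR^{n-1},\RR)\to(u^\perp,\RR u)$.
Over $u$, take the equivalence $(r_u)_\ast$.

\smallskip
\noindent{\bf Over $\Sph^{n-2}$.}
Let $v\in\Sph^{n-2}$ and $L=\RR v$.
Use naturality of $\delta$ along the isometry $v\colon\RR\to L$, and the identification $\delta_{U,\RR}\simeq\id$.
These identify $\tau_L$, naturally in $v$, with the equivalence induced by the pair of isometries
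\[
w+tv\longmapsto w-t\nu\quad(w\in U)~,\qquad\qquad t\nu\longmapsto tv~.
\]
This pair is $r_v$.
\end{proof}

\section{Proofs of the main statements}
\label{s.proofs}

What remains is formal, and follows the outline of~\cite{AF}.

\subsection{The equivariant extension}

\begin{proof}[Proof of Proposition~\ref{p.ext}]
The map $\sO(n)\to\RP^{n-1}$, $\gamma\mapsto\gamma^{-1}\ell_0$, is a principal $G$-bundle for left multiplication.
Its fiber over $\ell$ is the space of pairs of isometries $(\ell^\perp,\ell)\to(\RR^{n-1},\RR)$.
So it is classified by the map $\ell\mapsto(\ell^\perp,\ell)$ to $\sB G$.

An equivariant map from a principal bundle to a $G$-space is the same as a section of the associated family.
For the $G$-space $\Map(\cX,\cX)$, with $G$ acting on the target, the associated family is $\ell\mapsto\Map\bigl(\cX,\cX(\ell^\perp,\ell)\bigr)$.
The section $\tau$ of Lemma~\ref{l.triv} therefore defines a $G$-equivariant functor
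\[
\alpha\colon\sO(n)\times\cX\longrightarrow\cX~,\qquad
\alpha(\gamma,\cR)=\gamma_\ast\,\tau_{\gamma^{-1}\ell_0}(\cR)~.
\]
Its restriction to the fiber $G$ over $\ell_0$ is the equivariant functor determined by $\tau_{\ell_0}=\id$.
This is the action map.
\end{proof}

\subsection{The case of $(\infty,1)$-categories}

\begin{theorem}
\label{t.lifts}
For each $p\geq0$, the identity of $\cX$, the forgetful functor $\cX\to\Cat$, and the functor $\cR\mapsto\cR[p]$ lift canonically to functors
\[
\cX\to\Mod_{\Omega\sO(n)}(\cX)~,\quad
\cX\to\Mod_{\Omega\Sph^{n-1}}(\Cat)~,\quad
\cX\to\Mod_{\Omega\RP^{n-1}}(\Spaces)~.
\]
These lifts are compatible with restriction along $\Omega\sO(n)\to\Omega\Sph^{n-1}\to\Omega\RP^{n-1}$.
In particular, each $\cR\in\cX$ determines a commutative diagram of groups
\[
\xymatrix{
\Omega\sO(n)\ar[r]\ar[d]&\Omega\Sph^{n-1}\ar[r]\ar[d]&\Omega\RP^{n-1}\ar[d]\\
\Aut_{\cX}(\cR)\ar[r]&\Aut_{\Cat}(\cR)\ar[r]&\Aut_{\Spaces}(\cR[p])~.
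}
\]
\end{theorem}

\begin{proof}
The quotients of $\sO(n)$ by $\sO(n-1)$ and by $G$ are $\Sph^{n-1}$ and $\RP^{n-1}$.
By Observation~\ref{o.inv}, the equivariant functor $\alpha$ descends in two stages to a commutative diagram
\[
\xymatrix{
\sO(n)\times\cX\ar[r]\ar[d]_-{\alpha}&\Sph^{n-1}\times\cX\ar[r]\ar[d]&\RP^{n-1}\times\cX\ar[d]\\
\cX\ar[r]^-{\rm forget}&\Cat\ar[r]^-{\ev_{[p]}}&\Spaces~,
}
\]
whose middle vertical functor is $\sO(1)$-equivariant.
At the base points, the vertical functors are the three functors to be lifted.
Restrict each of the three pointed spaces $B$ in the top row to the component $\sB\Omega B$ of its base point, and pass to adjoint functors out of $\cX$.
This gives the lifts, and the diagram gives their compatibility.
\end{proof}

\begin{observation}
\label{o.loop}
The action on $\Obj(\cR)$ is the monodromy of the family $\ell\mapsto\Obj(\tau_\ell\cR)$.
Over $H$ this family is constant with value $\Obj(\cR)$, since there $\tau$ is induced by isometries.
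At $L=\RR v\in\RP^{n-2}$, its value is the space of dualities $(x,y,e)$ for the tensor product in the direction $v$.
By Theorem~\ref{t.dual}, the gluing at $v\in\Sph^{n-2}$ is the projection to $y$, and the gluing at $-v$ is the projection to $x$.
So the loop that runs along a meridian from $\nu$ to $v$, and then from $-v$ back to $\nu$, acts by $y\mapsto y^\vee$.
\end{observation}

\subsection{Internal categories and $(g,d)$-categories}

We treat the two further settings of~\cite{AF} together.
In each, the relevant $\infty$-category $\cU$ is a full subcategory of some $\Fun(\cK,\Cat)$, closed under finite products and under $\op$.
Thus $\Alg_{n-1}(\cU)$ is a full subcategory of $\Fun(\cK,\Alg_{n-1}(\Cat))$.
We define $\Alg^{\rigid}_{n-1}(\cU)$ to be its intersection with $\Fun(\cK,\cX)$.

\begin{example}
\label{x.int}
Let $\cV$ be an $\infty$-category with finite products, which we may take to be small after enlarging the universe.
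Let $\cU=\Cat_1[\cV]$ consist of the complete Segal objects in $\cV$.
The Yoneda embedding places $\cU$ in $\Fun(\cV^{\op},\Cat)$.
The resulting notion of rigidity is the one used in~\cite{AF}.
\end{example}

\begin{example}
\label{x.gd}
Let $\cU=\Cat_{(g,d)}$ and $\cV=\Cat_{(g,d-1)}$.
As in~\cite{AF}, we present an $(\infty,d)$-category $\cC$ as a complete Segal object in $(\infty,d-1)$-categories for which $\cC[0]$ is a space (see also~\cite[\S2]{JS}).
By iteration, $\cU$ is a full subcategory of $\Fun(\cK,\Cat)$ for $\cK=(\bDelta^{\op})^{d-1}$.
Here $\op$ reverses the $1$-morphisms.

The value $\cC(\mathbf{0})$ at $\mathbf{0}=([0],\dots,[0])$ is the underlying $(\infty,1)$-category.
Since $\cC[0]$ is constant on $\cK$, each degeneracy functor $\cC(\mathbf{0})\to\cC(k)$ is essentially surjective.
When $\cC$ is monoidal, so are these functors, and they preserve dualities.
Hence all the $\cC(k)$ are rigid if and only if the objects of $\cC$ have duals on both sides.
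\end{example}

\begin{theorem}
\label{t.general}
Let $\cU$ and $\cV$ be as in Example~\ref{x.int} or Example~\ref{x.gd}.
Then Proposition~\ref{p.ext} and Theorem~\ref{t.lifts} hold with $\Alg^{\rigid}_{n-1}(\cU)$, $\cU$, and $\cV$ in place of $\cX$, $\Cat$, and $\Spaces$.
\end{theorem}

\begin{proof}
Apply $\alpha$ pointwise to $\Fun(\cK,\cX)$.
The full subcategory $\Alg^{\rigid}_{n-1}(\cU)$ is preserved by $G$.
Every $\gamma\in\sO(n)$ is connected by a path to an element of $G$, so this subcategory is also preserved by $\alpha(\gamma,-)$.
This gives Proposition~\ref{p.ext}.
Observation~\ref{o.inv} holds pointwise, and $\ev_{[p]}$ carries $\cU$ into the full subcategory $\cV\subset\Fun(\cK,\Spaces)$.
So the proof of Theorem~\ref{t.lifts} applies unchanged.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Apply Theorem~\ref{t.general} to $\cU=\Cat_{(g,d)}$.
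The first lift is an action of $\Omega\sO(n)$ on $\cR$.
The third lift, for $p=0$ and $p=1$, gives compatible actions of $\Omega\RP^{n-1}$ on $\Obj(\cR)$ and $\Mor(\cR)$.
The second lift is an action of $\Omega\Sph^{n-1}$ on the whole simplicial object $\cR[\bullet]$, so the source and target maps are equivariant for it.

For objects $x$ and $y$, consider the functor
\[
\Omega\Sph^{n-1}\longrightarrow\Cat_{(g-1,d-1)}~,\qquad
h\longmapsto\underline{\Hom}_\cR(x,h\cdot y)\simeq\underline{\Hom}_\cR(h^{-1}\cdot x,y)~.
\]
Its restriction to the identity component is an action of $\Omega^2\Sph^{n-1}$ on $\underline{\Hom}_\cR(x,y)$.
All of these actions are functorial in $\cR$, because the lifts are functors.

By induction on $d$, every value of the multisimplicial space that presents a $(g,d)$-category is a $g$-type.
So the mapping spaces of $\cV$, of $\cU$, and of $\Alg_{n-1}(\cU)$ are $g$-types.
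For any group $\Gamma$, a functor from $\sB\Gamma$ to such an $\infty$-category factors uniquely through $\sB\pi_{\leq g}\Gamma$.
Likewise, the action on $\underline{\Hom}_\cR(x,y)$ factors uniquely through $\pi_{\leq g-1}\Omega^2\Sph^{n-1}$.
This gives (1)--(3) and their functoriality.
The last assertion of the theorem is Observation~\ref{o.loop}, applied to the underlying $(\infty,1)$-category of $\cR$.
\end{proof}

\end{document}
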